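\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage{indentfirst}
\titleformat{\section}{\centering\normalsize\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection.}{0.5em}{}
\titleformat{\subsubsection}{\normalsize\bfseries}{\thesubsubsection.}{0.5em}{}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent\textbf{Proof}\hspace{0.3cm}}
\newcommand{\End}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\textbf{\large CONVERSE KAM THEORY BY THE SECOND VARIATION}\\[8pt]
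{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
\small {\sc Abstract.} We give short proofs that, for a positive definite
integrable Hamiltonian with $d\geq 2$ degrees of freedom, analytic
perturbations small in $C^{2d-\delta}$ destroy the Lagrangian torus with any
prescribed rotation vector, and analytic perturbations small in
$C^{d-\delta}$ destroy all Lagrangian tori.
\end{quote}

\tableofcontents

\section{Introduction}

KAM theory gives conditions under which an invariant torus of an integrable
system survives a perturbation. Converse KAM theory looks for perturbations,
as small as possible, which it does not survive. With $d$ degrees of freedom,
the tori with badly approximable frequencies persist under perturbations small
in $C^{2d+\delta}$ (\cite{P}). A Dini condition on the derivatives of order
$2d$ is in fact enough (\cite{A,Pa}).

On the side of destruction, Herman \cite{H1} removed the invariant circle with
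a given rotation number from an integrable twist map by a
$C^{3-\delta}$-small change of the map. Mather \cite{M2} treated Liouville
numbers in the $C^\infty$ topology, and Bessi \cite{Be} gave analytic examples
in higher dimension. Herman \cite{H3} also showed how to remove all invariant
Lagrangian graphs at once. Two questions arise for Hamiltonian flows:
\begin{itemize}
\item for which $r$ can a $C^r$-small perturbation destroy the torus with a
prescribed rotation vector?
\item for which $r$ can it destroy all Lagrangian tori?
\end{itemize}

Wang \cite{W1} gave three answers. One torus is destroyed by smooth
perturbations small in $C^{2d-\delta}$ (Theorem 1.1 there, obtained with Cheng
\cite{CW}) and by analytic perturbations small in $C^{d+1-\delta}$ (Theorem
1.2). All tori are destroyed by analytic perturbations small in $C^{d-\delta}$
(Theorem 1.3, see also \cite{W2}). Later, Wang \cite{W3} reached the exponent
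$2d-\delta$ with trigonometric polynomials. The proofs for one torus are
written for $H_0=\frac12|p|^2$. They create a pendulum at one resonance, add a
much smaller coupling, and show that the coupling outweighs exponentially small
variations of the action near the separatrix. The proof for all tori goes
through symplectic twist maps, Jackson approximation and Schauder estimates.

Here the three theorems are proved without these tools. Let
$\T^d=\R^d/2\pi\Z^d$ with $d\geq2$. Throughout, $H_0:\R^d\to\R$ is smooth and
superlinear, with positive definite Hessian. Lagrangian tori are understood to
be invariant Lipschitz graphs (Definition \ref{def}).

\begin{Theorem}\label{T1}
For every $\omega\in\R^d$ there are trigonometric polynomials $W_n$ on $\T^d$,
bounded in $C^{2d}$ and tending to $0$ in $C^r$ for every $r<2d$, such that
$H_0(p)-W_n(x)$ has no Lagrangian torus with rotation vector $\omega$.
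\end{Theorem}

\begin{Theorem}\label{T2}
Let $0<\delta<1$. There are Hamiltonians $H_n$ on $\T^d\times\R^d$, analytic
if $H_0$ is, which have no Lagrangian torus and converge to $H_0$ in
$C^{d-\delta}$ on compact sets. If only the tori below a given energy are to be
destroyed, one can take $H_n=H_0(p)-W_n(x)$ with $W_n$ analytic.
\end{Theorem}

Theorem \ref{T1} contains Theorems 1.1 and 1.2 of \cite{W1}, and Theorem
\ref{T2} is its Theorem 1.3; see Table 1. The exponents are known, and our
contribution is the proof. We do not recover the larger exponents that
\cite{W3} obtains for well approximable vectors.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
 & Statement in \cite{W1} & Proved here in\\
\hline
One torus, smooth & $2d-\delta$ & Theorem \ref{T1}\\
One torus, analytic & $d+1-\delta$ & Theorem \ref{T1}, with $2d-\delta$\\
All tori, analytic & $d-\delta$ & Theorem \ref{T2}
\end{tabular}
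\caption{Regularity in which the perturbation is small}
\end{table}

The main idea is to use two near-resonances $k,l\in\Z^d$ in place of one. Both
$k\cdot\omega$ and $l\cdot\omega$ are $O(|l|^{1-d})$, and $l$ is a large fixed
factor longer than $k$. Then $k\cdot x$ serves as a clock, and a potential of
size $|l|^{-2d}$ gives $l\cdot x$ one strong kick in each period of the clock.
After rescaling we see a kicked rotor with a large parameter, which has
conjugate points for an elementary reason. No quantity in the argument is
exponentially small.

Several ingredients are classical. The exclusion of invariant graphs by the
second variation goes back to \cite{M1,MP,Mc,MMS}. Reducing a pair of
resonances to a model system by rescaling is familiar from the physics
literature (\cite{Ch,ED}). Integral estimates for the Hamilton--Jacobi equation
were used in converse KAM theory in \cite{GO}. For resonant $\omega$, a case
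that \cite{W1} leaves to the reader, we put a bump on a separatrix, as in
\cite{M2,CW}. For Theorem \ref{T2} we use Herman's idea \cite{H3} of
prescribing the Laplacian of the potential, with the heat kernel as an explicit
choice.

Section 2 contains two lemmas on Lagrangian tori and the proof of Theorem
\ref{T1}. Section 3 contains the proof of Theorem \ref{T2}.

\section{Destruction of a Lagrangian torus}

\subsection{Preliminaries}

\begin{Definition}\label{def}
A Lagrangian torus of $H$ is the graph of a Lipschitz map $P=c+\nabla u$, with
$c\in\R^d$ and $u:\T^d\to\R$, which is invariant under the flow of $H$. It has
rotation vector $\omega$ if at least one orbit on it, lifted to $\R^d$,
satisfies $x(t)/t\to\omega$ as $t\to+\infty$.
\end{Definition}

The tori are taken to be graphs in \cite{W1,W2,W3} as well. There the rotation
vector is required of every orbit, so our definition covers more tori.

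Any $C^2$ Hamiltonian $H$ is constant on each of its Lagrangian tori. Indeed, at
almost every point $DP$ exists and is symmetric, and invariance gives
$DP\,\partial_pH=-\partial_xH$. So the Lipschitz function $H(x,P(x))$ has zero
gradient almost everywhere. We denote its value by $E$.

From now on $H=H_0(p)-W(x)$ with $W$ smooth. The equations of motion and the
energy relation are
\[
\dot x=\nabla H_0(p),\qquad \dot p=\nabla W(x),\qquad H_0(P(x))=E+W(x).
\]

\begin{Lemma}\label{second}
Let $(x(t),p(t))$ be an orbit on a Lagrangian torus, and suppose that
$\nabla^2H_0(p(t))\geq b^{-1}I$ for $|t|\leq T$, where $b>0$. Then for every
unit vector $\xi$,
\[
-\int_{-T}^{T}\Big(1-\frac{|t|}{T}\Big)^2\,\partial_\xi^2W(x(t))\,dt\leq\frac{2b}{T}.
\]
\end{Lemma}

\Proof Let $L_0$ be the Legendre transform of $H_0$. Every Lipschitz curve $y$
in $\R^d$ satisfies
\[
L_0(\dot y)+W(y)\geq P(y)\cdot\dot y-E,
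\]
with equality for $y=x$. The integral of the right side over $[-T,T]$ depends
only on the endpoints. Hence $x$ minimizes the action with fixed endpoints. Put
$\varphi=1-|t|/T$. The second derivative of the action of
$x+\lambda\varphi\xi$ at $\lambda=0$ is
\[
\int_{-T}^T\Big(\dot\varphi^2\;\xi\cdot\nabla^2L_0(\dot x)\xi+\varphi^2\,\partial_\xi^2W(x)\Big)dt\geq0 .
\]
Finally, $\nabla^2L_0(\dot x)=\nabla^2H_0(p)^{-1}\leq bI$ and
$\int\dot\varphi^2dt=2/T$. \End

Fix $\omega$, let $p_0$ be the point where $\nabla H_0(p_0)=\omega$, and set
\[
K(p)=H_0(p)-H_0(p_0)-\omega\cdot(p-p_0).
\]
This function is convex, and positive except at $p_0$.

\begin{Lemma}\label{mean}
If $W\geq0$, then on a Lagrangian torus with rotation vector $\omega$ we have
\[
K(P(x))\leq W(x)-\omega\cdot\nabla u(x)\qquad\text{for all }x .
\]
\end{Lemma}

\Proof By convexity of $H_0$, along any orbit on the torus,
\begin{equation}\label{conv}
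\dot x\cdot(P(x)-q)\geq E+W(x)-H_0(q)\qquad\text{for all }q\in\R^d.
\end{equation}
Take $q=p_0$ and average in time along an orbit with rotation vector $\omega$.
Since $u$ is bounded and $W\geq0$, we get $\omega\cdot(c-p_0)\geq E-H_0(p_0)$.
Now insert this in
\[
K(P)=E+W-H_0(p_0)-\omega\cdot(c-p_0)-\omega\cdot\nabla u .
\]
\End

\subsection{Non-resonant case}

\subsubsection{Construction of the perturbation}

Choose $b\geq1$ such that $b^{-1}I\leq\nabla^2H_0\leq bI$ on the ball
$|p-p_0|\leq1$. Since $K$ increases along rays from $p_0$,
\begin{equation}\label{K}
K(p)\geq\frac1{2b}\min\{|p-p_0|,1\}^2 .
\end{equation}
Put $A=10b$, and fix $\tau\in(0,\frac1{10}]$ so small that
\begin{equation}\label{tau}
2\tau\big(1+b(R+A+1)\big)\leq\frac12,\qquad\text{where }R=\sqrt{2\pi Ab/\tau}.
\end{equation}
Let $a\geq0$ be a trigonometric polynomial in one variable with
\[
\int_{-\pi}^{\pi}a=1,\qquad\int_{-\tau}^{\tau}a\geq\frac9{10},
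\]
for instance a normalized high power of $1+\cos\theta$. Define
\[
F(\theta_1,\theta_2)=A\,a(\theta_1)(1+\cos\theta_2).
\]
The function $F$ is now fixed. Its partial derivatives are written $F_1$,
$F_2$, $F_{22}$.

\begin{Proposition}\label{kick}
There is $N>1$, depending only on $H_0$ and $\omega$, with the following
property. Let $k,l\in\Z^d$ satisfy
\begin{equation}\label{kl}
\nu:=k\cdot\omega>0,\qquad|l\cdot\omega|\leq\nu,\qquad|l|\geq N|k|,
\end{equation}
and put
\[
W(x)=\eta^2F(k\cdot x,\,l\cdot x),\qquad\eta=\nu/|l| .
\]
Then $H_0-W$ has no Lagrangian torus with rotation vector $\omega$.
\end{Proposition}

\Proof Suppose there is such a torus. We write $o(1)$ for quantities that tend
to $0$ as $N\to\infty$, uniformly in $k$, $l$ and the torus. For example,
$\eta\leq|\omega|/N=o(1)$.

\medskip\noindent\textbf{Step 1: choice of an orbit.}
The vectors $k$ and $l$ are linearly independent, because $l=\lambda k$ would
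give $|l\cdot\omega|\geq N\nu$. So $x\mapsto(k\cdot x,l\cdot x)$ carries the
normalized Lebesgue measure of $\T^d$ to that of $\T^2$. Integrating Lemma
\ref{mean} over $\T^d$, we find that the mean of $K(P)$ is at most
$\eta^2A/2\pi$. The set where
\[
|k\cdot x|\leq\tau,\qquad|l\cdot x|\leq\tfrac12\pmod{2\pi}
\]
has measure $\tau/2\pi^2$. It therefore contains a point $x_0$ with
$K(P(x_0))\leq\pi A\eta^2/\tau$. By (\ref{K}), for large $N$,
\[
|P(x_0)-p_0|\leq R\eta .
\]

\noindent\textbf{Step 2: the orbit during the kick.}
Along the orbit through $(x_0,P(x_0))$ we use the variables
\[
s=\nu t,\qquad\theta_1=k\cdot x,\qquad\theta_2=l\cdot x,\qquad w=(p-p_0)/\eta,
\]
and a prime denotes $d/ds$. Choose the lifts of the two angles and the origin
of time so that the orbit is at $x_0$ at a time $s_0\in[-\tau,\tau]$, with
\[
\theta_1(s_0)=s_0,\qquad|\theta_2(s_0)|\leq\tfrac12,\qquad|w(s_0)|\leq R .
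\]
All estimates below are for $|s|\leq1$. The equation $\dot p=\nabla W$ reads
\begin{equation}\label{w}
w'=F_1\frac{k}{|l|}+F_2\frac{l}{|l|}.
\end{equation}
Thus $|w|$ is bounded by a constant independent of $k$, $l$ and $N$. For large
$N$ it follows that $|p-p_0|\leq1$, hence $|\dot x-\omega|\leq b\eta|w|$. By
(\ref{kl}),
\[
|\theta_1'-1|\leq b|w|\frac{|k|}{|l|}=o(1),\qquad|\theta_2'|\leq1+b|w| .
\]
In particular $\theta_1=s+o(1)$. Returning to (\ref{w}), we get
$|w'|\leq A\,a(s)+o(1)$, so that $|w|\leq R+A+1$ for large $N$. Now (\ref{tau})
gives
\begin{equation}\label{stay}
|\theta_2(s)|\leq1,\quad\text{hence}\quad\cos\theta_2(s)\geq\tfrac12,\qquad\text{for }|s|\leq\tau .
\end{equation}

\noindent\textbf{Step 3: the second variation.}
For $\xi=l/|l|$ we have $\xi\cdot l=|l|$ and $|\xi\cdot k|\leq|l|/N$. So along
the orbit
\[
\partial_\xi^2W=\nu^2\big(F_{22}+o(1)\big)=-\nu^2\big(A\,a(s)\cos\theta_2(s)+o(1)\big).
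\]
Lemma \ref{second} with $T=1/\nu$ yields
\[
A\int_{-1}^1(1-|s|)^2a(s)\cos\theta_2(s)\,ds\leq2b+o(1).
\]
By (\ref{stay}) and the choice of $a$, the left side is at least
\[
A\Big(\Big(\frac9{10}\Big)^2\cdot\frac12\cdot\frac9{10}-\frac1{10}\Big)>\frac A4=\frac52\,b .
\]
This is a contradiction for large $N$. \End

\subsubsection{Proof of Theorem \ref{T1} for non-resonant $\omega$}

Assume that $j\cdot\omega\neq0$ for all $j\in\Z^d\setminus\{0\}$, and fix $N$
as in Proposition \ref{kick}. By Dirichlet's pigeonhole principle there is
$C_0$ such that, for every large $Q$, some $j\in\Z^d$ satisfies
\begin{equation}\label{dir}
0<|j|\leq Q,\qquad|j\cdot\omega|\leq C_0Q^{1-d}.
\end{equation}
Let $l$ minimize $|j\cdot\omega|$ over the integer vectors with
$0<|j|\leq n$. The minimum is positive and tends to $0$, so $|l|\to\infty$ as
$n\to\infty$. Let $k$ be given by (\ref{dir}) with $Q=|l|/N$, its sign chosen so
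that $\nu=k\cdot\omega>0$. The minimality of $l$ gives
$|l\cdot\omega|\leq\nu$. Thus (\ref{kl}) holds, and
\[
\nu\leq C_0N^{d-1}|l|^{1-d}.
\]
Let $W_n$ be the potential of Proposition \ref{kick}. Since $F$ is fixed and
$|k|\leq|l|$,
\[
\|W_n\|_{C^r}\leq C_r\,\nu^2|l|^{r-2}\leq C_r'\,|l|^{r-2d}\qquad(r\geq0).
\]
This proves the theorem in the non-resonant case. \End

\subsection{Resonant case}

Let $l\in\Z^d$ be primitive with $l\cdot\omega=0$. A single harmonic is not
enough here, since the separatrix of a pendulum is a Lipschitz graph. We add a
narrow bump.

\subsubsection{Construction of the perturbation}

Fix $\eps>0$ and put $V(\theta)=\eps(1+\cos\theta)$. For $0<\rho\leq1/|l|$,
the Weierstrass theorem gives a trigonometric polynomial $B\geq0$ on $\T^d$
with mean at most $\rho^d$ and with $B\geq1$ on the ball $|x|\leq\rho$. Choose
$\mu>0$ with $\mu\|B\|_{C^{2d}}\leq1$, and set
\[
W(x)=V(l\cdot x)\big(1+\mu B(x)\big).
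\]
Then $\|W\|_{C^{2d}}\leq C\eps$, with $C$ depending only on $d$ and $l$. So the
next proposition, applied with $\eps=1/n$, completes the proof of Theorem
\ref{T1}.

\begin{Proposition}\label{res}
If $\rho$ is small enough, depending on $H_0$, $\omega$, $l$ and $\eps$, then
$H_0-W$ has no Lagrangian torus with rotation vector $\omega$.
\end{Proposition}

\subsubsection{Proof of Proposition \ref{res}}

Suppose there is such a torus. The subtori
$Z_\theta=\{x\in\T^d:l\cdot x=\theta\}$ are parallel to $\omega$, and $W=0$ on
$Z_\pi$. Integrating Lemma \ref{mean} over $Z_\pi$ gives $P=p_0$ on $Z_\pi$.
Hence $E=H_0(p_0)$.

The function $U(x)=(c-p_0)\cdot x+u(x)$ on $\R^d$ has gradient $P-p_0$. It is
constant on each of the hyperplanes $l\cdot x=\pm\pi$, and bounded between
them. These hyperplanes are invariant, since the velocity on them is $\omega$.
So the orbit with $x(0)=0$ stays strictly between them.

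By (\ref{conv}) with $q=p_0$, we have $\frac{d}{dt}U(x(t))\geq W(x(t))>0$. Thus
the Lipschitz function $W(x(t))$ is integrable, and tends to $0$ as
$t\to\pm\infty$. Consequently $\theta(t)=l\cdot x(t)$ tends to $\pi$ or $-\pi$
at each end. The two limits differ, because $U$ increases. Replacing $l$ by
$-l$ if necessary, we assume that $\theta$ goes from $-\pi$ to $\pi$. Let
$\kappa$ be the value of $U$ on $l\cdot x=\pi$ minus its value on
$l\cdot x=-\pi$. We estimate $\kappa$ in two ways.

The function $h(z)=H_0(p_0+zl)-E$ is strictly convex, with $h(0)=h'(0)=0$.
Define $g(\theta)\geq0$ by $h(g(\theta))=V(\theta)$. Let $G$ bound $g$ for both
signs of $l$, and let $v$ bound $|\nabla H_0|$ on $\{H_0\leq E+4\eps\}$.
Neither constant depends on $\rho$ or $\mu$.

\medskip\noindent\textbf{Lower bound.} Taking $q=p_0+g(\theta)l$ in
(\ref{conv}) gives
\[
\frac{d}{dt}U(x(t))\geq g(\theta)\dot\theta+\mu V(\theta)B(x).
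\]
For $|t|\leq\rho/v$ we have $B(x)\geq1$ and $V(\theta)\geq\eps$. Integration
over $\R$ yields
\begin{equation}\label{low}
\kappa\geq\int_{-\pi}^{\pi}g\,d\theta+\frac{2\mu\eps\rho}{v}.
\end{equation}

\noindent\textbf{Upper bound.} Consider the mean of $P-p_0$ over $Z_\theta$.
Its component orthogonal to $l$ is that of $c-p_0$, and this vanishes, as we see
by taking $\theta=\pi$. So the mean has the form $\bar g(\theta)l$. Averaging the
increments of $U$ over the segments parallel to $l$ that join the two
hyperplanes, we get $\kappa=\int_{-\pi}^\pi\bar g\,d\theta$. Let
$\bar B(\theta)$ be the mean of $B$ over $Z_\theta$. Jensen's inequality, the
energy relation and the convexity of $h$ give
\[
h(\bar g)\leq(1+\mu\bar B)V=(1+\mu\bar B)h(g)\leq h\big((1+\mu\bar B)g\big).
\]
Hence $\bar g\leq(1+\mu\bar B)g$, and
\begin{equation}\label{up}
\kappa\leq\int_{-\pi}^{\pi}g\,d\theta+2\pi\mu G\rho^d .
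\end{equation}
Since $d\geq2$, (\ref{low}) and (\ref{up}) are incompatible for small $\rho$.
\End

\section{Destruction of all Lagrangian tori}

\subsection{Construction of the perturbation}

Fix $0<\delta<1$. For $0<s\leq1$ put $\eps=s^{2d-2-\delta/2}$ and
\[
W_s(x)=\eps\sum_{m\in\Z^d\setminus\{0\}}\frac{e^{-s^2|m|^2}}{|m|^2}\cos(m\cdot x).
\]
This function is analytic in $(s,x)$. Estimating term by term and comparing the
sum with an integral, we obtain
\begin{equation}\label{norm}
\|(s\partial_s)^jW_s\|_{C^r}\leq C_{j,r}\,\eps\,s^{2-d-r}=C_{j,r}\,s^{d-r-\delta/2}
\qquad(r>0,\ j\geq0).
\end{equation}
In particular $W_s\to0$ in $C^{d-\delta}$ as $s\to0$. Moreover
$-\Delta W_s=\eps(\Phi_s-1)$, where by Poisson summation
\[
\Phi_s(x)=\sum_{m\in\Z^d}e^{-s^2|m|^2}\cos(m\cdot x)
=\Big(\frac{\sqrt\pi}{s}\Big)^d\sum_{m\in\Z^d}e^{-|x-2\pi m|^2/4s^2}.
\]
Thus $\Phi_s>0$ everywhere, and $\Phi_s\geq s^{-d}$ for $|x|\leq s$.

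\subsection{Tori of bounded energy}

\begin{Proposition}\label{total}
For every $E_0$ there is $s_0(E_0)\in(0,1]$ such that, for $s\leq s_0(E_0)$,
the Hamiltonian $H_0-W_s$ has no Lagrangian torus of energy $E\leq E_0$.
\end{Proposition}

\Proof For small $s$, such a torus lies in the compact set
$\{H_0\leq E_0+1\}$. There $|\nabla H_0|\leq v$ and
$\nabla^2H_0\geq b^{-1}I$, for some constants $v,b\geq1$. Apply Lemma
\ref{second} to the orbit with $x(0)=0$, with $T=\eps^{-1/2}$, and sum over the
$d$ coordinate directions. This gives
\[
\int_{-T}^T\Big(1-\frac{|t|}T\Big)^2\Phi_s(x(t))\,dt\leq T+\frac{2db}{\eps T}
=(1+2db)\,s^{1-d+\delta/4}.
\]
For small $s$, the times $|t|\leq s/v$ alone contribute at least
$s^{1-d}/(2v)$ to the left side. The inequality therefore fails for small $s$.
\End

\subsection{Proof of Theorem \ref{T2}}

Proposition \ref{total} and (\ref{norm}) prove the second assertion. To treat
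all energies at once, we let $s$ depend on the energy. We may assume that $s_0$
is non-increasing. Choose an analytic function $\sigma$ on $\R$ with
$0<\sigma\leq s_0$ and $|\sigma'|\leq1$. For example, take
$\sigma(E)=\int_E^\infty dt/f(t)$ with
$f(t)=C\big(1+\sum_{j\geq1}(t/j)^{2n_j}\big)$, where $C$ is large and the
integers $n_j$ increase fast enough. Put
\[
G_n(x,E)=W_{\sigma(E)/n}(x).
\]
By (\ref{norm}) with $j=1$ and $r=\frac12$, the derivative $\partial_sW_s$ is
uniformly bounded. So $|\partial_EG_n|\leq C/n$, and for large $n$ the equation
\begin{equation}\label{impl}
H_n+G_n(x,H_n)=H_0(p)
\end{equation}
defines a unique function $H_n(x,p)$ on $\T^d\times\R^d$. It is smooth, and
analytic if $H_0$ is.

We have $\partial_E=(\sigma'/\sigma)\,s\partial_s$. Hence by (\ref{norm}), on
compact sets, $G_n$ is $O(n^{-1+\delta/2})$ in $C^{d-1}$ and $O(n^{\delta/2})$
in $C^d$. Differentiating (\ref{impl}), we get the same two bounds for
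$H_n-H_0$, since the derivatives of $G_n$ of order $d$ enter linearly. By
interpolation, $H_n-H_0=O(n^{-\delta/2})$ in $C^{d-\delta}$ on compact sets.

A Lagrangian torus of $H_n$ would lie in some level $\{H_n=E\}$. This level
equals $\{H_0-W_s=E\}$ with $s=\sigma(E)/n\leq s_0(E)$. On it,
\[
(1+\partial_EG_n)\,dH_n=d(H_0-W_s),
\]
so the two flows have the same orbits there. The torus would then be a
Lagrangian torus of $H_0-W_s$ with energy $E$, contrary to Proposition
\ref{total}. \End

\end{document}
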